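\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}^{(\beta)}}
\newcommand{\GO}{\mathcal{G}^{\mathsf{O}}}
\newcommand{\GC}{\operatorname{GC}^{\mathsf{O}}}
\newcommand{\bd}{\partial^{(\beta)}}
\newcommand{\li}{\ell_{\mathsf{inv}}}
\newcommand{\alt}{{\mathsf{alt}}}
\newcommand{\cB}{\mathcal{B}_{\mathsf{inv}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
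\newcommand{\defn}[1]{\emph{#1}}

\begin{document}
\title{Grothendieck expansions for all orthogonal orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orthogonal Grothendieck polynomial $\GO_z$ of an involution $z$ represents the $K$-theory class of an orbit closure of the orthogonal group in the flag variety. Previous formulas for it require $z$ to be vexillary. We compute $\GO_z$, and its expansion into ordinary Grothendieck polynomials, for every $z$. For a class of involutions containing the vexillary ones, the coefficients count signings of a permutation. In general they can be negative. As applications, we show that the stable limit of $\GO_z$ always exists but need not be $GQ$-positive, and we prove two conjectures of Marberg and Wen on the support of the expansion. The geometric input is that all of these orbit closures have Du Bois singularities.
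\end{abstract}

\tableofcontents

\section{Introduction}

This article computes the $K$-theory classes of the orbit closures of the orthogonal group in the complete flag variety. We recall the two families of polynomials involved, describe the objects that appear in our formula, and then state the results.

\subsection{Grothendieck polynomials}

Let $S_n$ be the symmetric group on $[n]=\{1,\dots,n\}$, with simple transpositions $s_i$, length function $\ell$, Bruhat order $\leq$, and Demazure product $\circ$. Put $S_\infty=\bigcup_n S_n$. On $\ZZ[\beta][x_1,x_2,\dots]$ define
\[
\bd_i f=-\beta f+(1+\beta x_i)\tfrac{f-s_if}{x_i-x_{i+1}}.
\]
The \defn{Grothendieck polynomials} $\G_w$ for $w\in S_\infty$ \cite{FK} are determined by $\G_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\begin{equation}\label{G-eq}
\bd_i\G_w=\G_{ws_i}\ \text{ if }ws_i<w,\qquad \bd_i\G_w=-\beta\G_w\ \text{ if }ws_i>w.
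\end{equation}
They form a $\ZZ[\beta]$-basis, and only $\G_1=1$ has a nonzero constant term.

\subsection{Orthogonal Grothendieck polynomials}

Let $I_n\subset S_n$ and $I_\infty\subset S_\infty$ be the sets of involutions. An \defn{arc} of $z\in I_n$ is a pair $(a,b)$ with $a<b=z(a)$; we call $a$ its \defn{left endpoint} and $b$ its \defn{right endpoint}. Let $\li(z)$ be half the sum of $\ell(z)$ and the number of arcs.

Let $\Fl_n$ be the variety of complete flags $F$ in $\CC^n$, and give $\CC^n$ its standard symmetric form. The $\mathrm{O}_n$-orbit closures in $\Fl_n$ are the reduced varieties
\[
X_z=\{F: \text{the form has rank at most }|\{t\leq i:z(t)\leq j\}|\text{ on }F_i\times F_j\text{ for all }i,j\}.
\]
The \defn{orthogonal Grothendieck polynomial} $\GO_z\in\ZZ[\beta][x_1,\dots,x_n]$ of \cite{MP} does not depend on $n$ and is homogeneous of degree $\li(z)$ when $\deg\beta=-1$. At $\beta=-1$ and $x_i=1-[F_i/F_{i-1}]$ it becomes the class $[\cO_{X_z}]$ \cite[Thm.~2.19]{MP}. Following \cite{MW}, define integers $\GC_z(w)$ by
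\[
\textstyle\GO_z=\sum_{w\in S_\infty}\beta^{\ell(w)-\li(z)}\cdot\GC_z(w)\cdot\G_w .
\]

Wyser and Yong \cite{WY} computed $\GO_z$ for $z=n\cdots21$ and explained why divided differences alone do not give the other classes. Marberg and Pawlowski \cite[Thm.~3.8]{MP} showed that if $z$ is $132$-avoiding then
\begin{equation}\label{dom-eq}
\textstyle\GO_z=\prod_{(i,j)\in D(z),\ i\leq j}(x_i+x_j+\beta x_ix_j),\qquad D(z)=\{(i,j):i<z(j),\ j<z(i)\}.
\end{equation}
They also found a Pfaffian formula when $z$ is \defn{vexillary}, that is, $2143$-avoiding. In that case $\GC_z\geq0$ by \cite{Brion} and \cite[Prop.~3.29]{MS}.

The closest work to ours is by Marberg and Wen \cite{MW}. They give a formula for $\GO_z$ when $z$ is vexillary \cite[Thm.~4.5]{MW}, and a signed formula for $\GC_z$ when $z$ is also quasi-dominant \cite[Thm.~3.16]{MW}. Marberg, Morales, and Yu \cite{MMY} have since found a bumpless pipe dream formula for $\GO_z$, again for vexillary $z$. We know of no earlier formula for arbitrary $z$, and no earlier positive rule for $\GC_z$ that covers the vexillary case.

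\subsection{Clans}

For $z\in I_n$ and $0\leq j\leq k\leq n$, let $h_{jk}(z)$ count the arcs $(a,b)$ with $a\leq j$ and $b>k$. Write $h_i=h_{ii}$. The sequence $h(z)=(h_0(z),\dots,h_n(z))$ is a path that steps up at left endpoints, steps down at right endpoints, and is flat at fixed points. We call $i$ a \defn{valley} of $z$ if $i$ is a right endpoint and $i+1$ is a left endpoint. A valley gives a $2143$ pattern, so vexillary involutions have none.

A \defn{clan} $\gamma$ is an involution $\bar\gamma\in I_n$ with a sign on each fixed point. The clans without arcs are the sequences $\sigma\in\{\pm\}^n$. Let $z^\alt$ be the clan in which the fixed points of $z$ have signs $+,-,+,\dots$ from left to right. Define $\gamma*s_i$ as follows.
\begin{itemize}
\item If $i$ and $i+1$ carry opposite signs, replace them by an arc.
\item If they carry equal signs, or if $\bar\gamma(i)>\bar\gamma(i+1)$, do nothing.
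\item Otherwise exchange $i$ and $i+1$, together with their arcs and signs.
\end{itemize}
This extends to a right action $\gamma*w$ of the monoid $(S_n,\circ)$ \cite{RS,Yam}.

Let $d_i(\gamma)$ be the number of plus signs minus the number of minus signs in $[i]$. Let $\delta_i(\gamma)$ be the distance from $d_i(\gamma)$ to the set $\{0,1\}$, and put $\eta_i(\gamma)=h_i(\bar\gamma)-\delta_i(\gamma)$. Finally, define
\[
m(z,\gamma)=\sum_{\substack{y\in I_n,\ z\leq y\leq\bar\gamma\\ h(y)=h(z)}}(-1)^{\li(y)-\li(z)}\quad\text{if }\eta(\gamma)=h(z),\qquad m(z,\gamma)=0\quad\text{otherwise.}
\]

\subsection{Summary of results}

Our main theorem gives every coefficient for every involution.

\begin{theorem}\label{main-thm}
If $z\in I_n$ and $w\in S_n$ then $\GC_z(w)=\sum_{\sigma\in\{\pm\}^n}m(z,\sigma*w)$.
\end{theorem}

It specializes to a positive rule, whose range we determine exactly.

\begin{theorem}\label{pos-thm}
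If $z\in I_n$ has no valleys, and in particular if $z$ is vexillary, then
\[
\GC_z(w)=|\{\sigma\in\{\pm\}^n:\sigma*w=z^\alt\}|\quad\text{for all }w\in S_n.
\]
If $z$ has a valley then this identity fails for some $w$.
\end{theorem}

Some signs are unavoidable. For $z=351624$ we find $\GC_z(245613)=-4$, which settles the positivity question left open in \cite[\S1.4]{MW}. When $z$ has valleys, our formula is not claimed to be cancellation-free, and we do not classify the involutions with $\GC_z\geq0$.

Theorem~\ref{rec-thm} is a divided difference recurrence that computes every $\GO_z$ from \eqref{dom-eq}. Theorem~\ref{shift-thm} removes the vexillary hypothesis from the shift invariance theorem \cite[Thm.~4.13]{MW}. It follows that the stable limit of $\GO_z$ always exists, as expected in \cite[\S1]{MP}. Example~\ref{neg-ex} disproves the accompanying expectation that this limit is $GQ$-positive. Section~\ref{atom-sect} proves \cite[Conjs.~3.21 and 3.28]{MW}.

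The proof of Theorem~\ref{main-thm} has three steps. We show that $X_z$ is a log canonical center, and so is Du Bois. Euler characteristics of structure sheaves then become constant terms of point counts over finite fields; compare \cite{BSY}. These counts take place in a Hecke module of Lusztig and Vogan \cite{LV}, which we pair with clans. This pairing is a degenerate form of Vogan's duality \cite{Vogan} between $\mathrm{GL}_n(\mathbb{R})$ and $\mathrm{U}(p,q)$. We verify directly what we need from the last two sources.

\section{Preliminaries}

This section reviews the Bruhat orders on involutions and clans, and then describes the action on clans in terms of words. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise, and $\e_i$ for the $i$th unit vector.

\subsection{Bruhat orders}

For $y,z\in I_n$ one has $y\leq z$ if and only if $h_{jk}(y)\leq h_{jk}(z)$ for all $j\leq k$. This order is graded by $\li$ and is Eulerian \cite{Incitti}, so
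\begin{equation}\label{euler-eq}
\textstyle\sum_{z\leq y\leq v}(-1)^{\li(y)}=0\quad\text{when }z<v.
\end{equation}
Put $z*w=w^{-1}\circ z\circ w$. Then $(z*w)^\alt=z^\alt*w$, as one checks for $w=s_i$. Call $i$ an \defn{ascent} of $z$ if $z(i)<z(i+1)$. If $i$ is an ascent of both $y$ and $z$, then the lifting property \cite{RS} says that
\begin{equation}\label{lift-eq}
z\leq y\iff z\leq y*s_i\iff z*s_i\leq y*s_i.
\end{equation}

Clans index the orbits on $\Fl_n$ of the groups $\mathrm{GL}_p\times\mathrm{GL}_{n-p}$. By Wyser's theorem \cite{Wyser}, their closure order has $\tau\leq\gamma$ if and only if
\begin{equation}\label{wyser-eq}
\bar\tau\leq\bar\gamma\quad\text{and}\quad|d_i(\tau)-d_i(\gamma)|\leq h_i(\bar\gamma)-h_i(\bar\tau)\ \text{ for all }i\in[n].
\end{equation}
The two sides of the last inequality have the same parity, and $d_i(y^\alt)\in\{0,1\}$. Therefore
\begin{equation}\label{alt-eq}
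y^\alt\leq\gamma\iff y\leq\bar\gamma\ \text{ and }\ h(y)\leq\eta(\gamma).
\end{equation}
Since $\eta_i=\min(h_i+d_i,\,h_i-d_i+1)$, the map $\eta$ is order-preserving.

The \defn{$i$-classes} are the fibers of $\gamma\mapsto\gamma*s_i$. There are three kinds:
\begin{itemize}
\item a \defn{singleton} $\{\tau\}$, with equal signs at $i$ and $i+1$;
\item a \defn{pair} $\{\tau<\tau'\}$, related by exchanging $i$ and $i+1$;
\item a \defn{triple} $\{\tau,\tilde\tau,\tau'\}$, where $\tau'$ has the arc $(i,i+1)$ and the others have opposite signs there.
\end{itemize}
The orbit closure of $\gamma*s_i$ is the preimage of the image of the orbit closure of $\gamma$ under the map that forgets $F_i$ \cite{RS,Yam}. Hence $\gamma\leq\gamma*s_i$, and a clan is below $\gamma*s_i$ exactly when some member of its $i$-class is below $\gamma$. In a triple, \eqref{wyser-eq} shows that $\tau'\leq\gamma$ if and only if both $\tau\leq\gamma$ and $\tilde\tau\leq\gamma$. So for any member $\rho$ of an $i$-class,
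\begin{equation}\label{class-eq}
[\rho\leq\gamma*s_i]=\begin{cases}[\tau\leq\gamma]&\text{for a singleton or pair,}\\ [\tau\leq\gamma]+[\tilde\tau\leq\gamma]-[\tau'\leq\gamma]&\text{for a triple.}\end{cases}
\end{equation}

\subsection{Signed words}\label{word-sect}

Write $w^{-1}=u_1\cdots u_n$ in one-line notation and attach the sign $\sigma_j$ to $u_j$. We call $\sigma*w$ the clan of this \defn{signed word}. Words on other sets of distinct integers are treated by order-preserving relabeling. If $u_j>u_{j+1}$ then $\sigma*w=(\sigma*s_j)*(s_jw)$. The clan is therefore unchanged by the following moves on adjacent letters:
\begin{equation}\label{move-eq}
a^\epsilon b^\epsilon\sim b^\epsilon a^\epsilon\qquad\text{and}\qquad b^+a^-\sim b^-a^+\qquad\text{for }a<b.
\end{equation}
These are analogous to the relations for atoms in \cite{CJW,HMP}. Suppose $b>a,x$, and set $y=\max(a,x)$ and $y'=\min(a,x)$. Then
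\begin{equation}\label{bump-eq}
b^{\epsilon}a^{-\epsilon}x^\zeta\sim b^{-\zeta}y^\zeta y'^{\,\zeta}\sim b^\zeta y^{-\zeta}y'^{\,\zeta}\sim b^\zeta y^\zeta y'^{\,-\zeta}\sim y^\zeta b^\zeta y'^{\,-\zeta}.
\end{equation}

This gives a \defn{sorting algorithm} for computing the clan. Move the largest letter $n$ to the right past letters of its own sign. If it reaches the end, then $n$ is a fixed point with that sign. Otherwise apply \eqref{bump-eq} until the word ends in $n^\epsilon a^{-\epsilon}$. Then $w=w's_{n-1}s_{n-2}\cdots s_a$ with $w'\in S_{n-2}$, so $(a,n)$ is an arc. In both cases, the rest of the clan is the clan of the remaining letters.

In particular, two signed words have the same clan if and only if they are related by \eqref{move-eq}. We also record a special case of the algorithm.

\begin{lemma}\label{delete-lem}
Consider a signed word $A\,b^\epsilon a^{-\epsilon}\,C\,D$ with $a<b$. Assume that $D$ lists the letters greater than $b$ in increasing order, and that every letter of $C$ exceeds $a$. Then its clan is formed by adding the arc $(a,b)$ to the clan of $ACD$. \qed
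\end{lemma}

\begin{example}
For $z=(2,3)\in I_4$, the signed words with clan $z^\alt$ are
\[
1^+3^-2^+4^-,\quad 1^+3^+2^-4^-,\quad 3^+1^+2^-4^-,\quad 1^+3^+4^-2^-,\quad 3^+1^+4^-2^-.
\]
Taking inverses, these match the terms of $\GO_z=2\G_{132}+\beta\G_{231}+\beta\G_{1423}+\beta^2\G_{2413}$.
\end{example}

Let $\cB(z)=\{w:w^{-1}\circ w=z\}$ be the set of \defn{Hecke atoms} of $z$. Equivalently, $w\in\cB(z)$ when $w^{-1}$ with the \defn{alternating signing} $+-+\cdots$ has clan $z^\alt$. One Hecke atom is $\alpha(z)$, whose inverse lists the letters $z(a)\,a$ for all $a\leq z(a)$ in increasing order of $a$, with fixed points written once. It has length $\li(z)$; see \cite[\S2.4]{MW}.

\section{Expansions for arbitrary involutions}

This section proves Theorems~\ref{main-thm} and \ref{pos-thm} and derives their first consequences.

\subsection{Singularities of orbit closures}

Let $\Delta$ be an effective $\mathbb{Q}$-divisor on a smooth complex variety $X$. The pair $(X,\Delta)$ is \defn{log canonical} (lc) if all divisorial valuations have nonnegative log discrepancy. An \defn{lc center} is the center of such a valuation with log discrepancy zero. We use four known facts.
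\begin{enumerate}
\item[(F1)] Let $f:X'\to X$ be smooth. Then $(X',f^*\Delta)$ is lc at a point if and only if $(X,\Delta)$ is lc at its image. A component of $f^{-1}(W)$ is an lc center if and only if the irreducible variety $W$ is one. This follows by pulling back a log resolution.
\item[(F2)] The pair $(X,\frac12\operatorname{div}g)$ is lc if and only if $|g|^{-2c}$ is locally integrable for all $0<c<\frac12$ \cite[\S8]{Kollar}.
\item[(F3)] If $(X,\Delta)$ is lc, then $X$ and every reduced union of lc centers is Du Bois \cite[Thm.~1.4]{KK}. A projective Du Bois variety $Z$ has $H^i(Z,\cO_Z)\cong\operatorname{Gr}_F^0H^i(Z,\CC)$ \cite{DB}. Hence $\chi(\cO_Z)=E(Z;0,1)$, where $E(Z;u,v)$ is the Hodge--Deligne polynomial.
\item[(F4)] Suppose $Z$ has a model over a finitely generated ring $R\subset\CC$ with exactly $P(q)$ points for every homomorphism $R\to\FF_q$, where $P$ is a fixed polynomial. Then $E(Z;u,v)=P(uv)$ \cite{Katz}.
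\end{enumerate}

Let $\Sym$ be the variety of invertible symmetric $n\times n$ matrices. The group $B$ of invertible lower triangular matrices acts by $M\mapsto bMb^\top$. The orbits $\Omega_y$ are those of the permutation matrices $M_y$ for $y\in I_n$, and $\Omega_y\subseteq\overline{\Omega_z}$ if and only if $y\geq z$. Write $D_k$ for the $k$th leading principal minor.

\begin{theorem}\label{lc-thm}
Let $1\neq z\in I_n$. Set $\mu_i=[i<z(i)]$ and $g=\prod_{k=1}^{n-1}D_k^{1+\mu_k-\mu_{k+1}}$. Then $(\Sym,\frac12\operatorname{div}g)$ is lc, and $\overline{\Omega_z}$ is an lc center.
\end{theorem}

\begin{proof}
The divisor is $B$-stable and misses $\Omega_1$. We show that the pair is lc along $\Omega_y$ by induction on $y$ in Bruhat order, so let $y\neq1$.

Let $N$ be the affine space of symmetric matrices that agree with $M_y$ outside $D(y)$, with $M_y$ as its origin. The tangent space to $\Omega_y$ at $M_y$ consists of the symmetric matrices that vanish on $D(y)$. So $N$ is a transversal slice.

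Put $t_i=y(i)-i$, and let $s\in\CC^\times$ act through $\operatorname{diag}(s^{t_1},\dots,s^{t_n})\in B$. This fixes $M_y$ and scales the coordinate $(i,j)\in D(y)$ with weight $t_i+t_j=(y(i)-j)+(y(j)-i)>0$. Thus the action contracts $N$ to $M_y$. It follows that $N\subset\Sym$, that the action map $B\times N\to\Sym$ is smooth, and that $N\setminus\{M_y\}$ meets only orbits $\Omega_{y'}$ with $y'<y$. By (F1) and induction, $(N,\frac12\operatorname{div}g|_N)$ is lc away from the origin.

Let $W$ be the sum of the weights of the coordinates on $N$, and let $c_i$ be the size of row $i$ of $D(y)$. For an arc $(a,b)$ of $y$ we have $c_a=|\{j<b:y(j)>a\}|=(b-1)-(a-1-c_b)$. Also $(i,i)\in D(y)$ exactly when $i<y(i)$. With sums over the arcs of $y$, we get
\[
W=\sum_it_i\bigl(c_i+[i<y(i)]\bigr)=\sum_{(a,b)}(b-a)(b-a+1).
\]
The minor $D_k$ is homogeneous of weight $2(t_1+\dots+t_k)$, so
\[
\tfrac12\deg g=\sum_it_i(n-i+\mu_i-\mu_n)=\sum_{(a,b)}(b-a)(b-a+\mu_a-\mu_b).
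\]
Hence
\begin{equation}\label{disc-eq}
\textstyle W-\tfrac12\deg g=\sum_{(a,b)}(b-a)(1-\mu_a+\mu_b)\geq0 .
\end{equation}

Choose a compact set in $N\setminus\{M_y\}$ whose images under $s=2^{-r}$ for $r\geq0$ cover a punctured neighborhood of the origin. For $0<c<\frac12$, the integral of $|g|^{-2c}$ over the $r$th image is a finite constant times $4^{-r(W-c\deg g)}$. As $W>0$, inequality \eqref{disc-eq} gives $W-c\deg g>0$, so these integrals have a finite sum. By (F2) and (F1), the pair is lc along $\Omega_y$.

The number \eqref{disc-eq} is the log discrepancy of the monomial valuation on $N$ with these weights. It vanishes when $y=z$. Then the origin of $N$ is an lc center, and so is $\overline{\Omega_z}$ by (F1).
\end{proof}

A basis of $\CC^n$ determines a flag and a Gram matrix. This gives smooth surjections $\Fl_n\leftarrow\mathrm{GL}_n\to\Sym$ under which $X_z$ and $\overline{\Omega_z}$ have the same preimage. The divisors $\operatorname{div}D_k$ descend to $\Fl_n$. By (F1), there is an $\mathrm{O}_n$-stable lc pair $(\Fl_n,\Delta)$ for which the components of $X_z$ are lc centers. In particular, \emph{every $X_z$ is Du Bois}.

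Write $F\sim_iF'$ if $F_j=F'_j$ for all $j\neq i$, and let $F^{\mathrm{std}}$ be the standard flag. For a word $\mathbf{i}=(i_1,\dots,i_l)$ in $[n-1]$, consider the Bott--Samelson variety and its subvariety
\[
Y=\{(F^0,\dots,F^l):F^{\mathrm{std}}=F^0\sim_{i_1}F^1\sim_{i_2}\cdots\sim_{i_l}F^l\},\qquad Z=\{F^l\in X_z\}\subseteq Y.
\]
Let $\pi_i$ and $\mathsf{G}_z$ denote $\bd_i$ and $\GO_z$ at $\beta=-1$.

\begin{proposition}\label{DB-prop}
It holds that $(\pi_{i_1}\cdots\pi_{i_l}\mathsf{G}_z)(0)=E(Z;0,1)$.
\end{proposition}

\begin{proof}
Let $\phi:Y\to\Fl_n$ be the last projection. In $K$-theory, $\pi_i$ is pushforward followed by pullback along the map that forgets $F_i$. So the left side is $\chi(Y,\phi^*[\cO_{X_z}])$.

Put $K=\mathrm{SO}_n$ and define $\psi:K\times Y\to\Fl_n$ by $(\kappa,x)\mapsto\kappa\phi(x)$. The orbit map $\kappa\mapsto\kappa F^{\mathrm{std}}$ is \'etale. Hence $K\times Y$ is \'etale over the variety of all chains $F^0\sim_{i_1}\cdots\sim_{i_l}F^l$, which is a tower of $\mathbb{P}^1$-bundles over its last flag. Thus $\psi$ is smooth.

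Since $X_z$ is $K$-stable, its scheme-theoretic preimage is the reduced scheme $K\times Z$. Restricting to $\{1\}\times Y$ gives $\phi^*[\cO_{X_z}]=[\cO_Z]$. If $z=1$ then $Z=Y$ is smooth. Otherwise $\psi^*\Delta=K\times\phi^*\Delta$, so (F1) shows that $(Y,\phi^*\Delta)$ is lc and that $Z$ is a union of lc centers. Now apply (F3).
\end{proof}

\subsection{Counting flags}

Let $\FF_q$ be a finite field of odd order in which $-1$ is a square, and use the standard form on $\FF_q^n$. By Gaussian elimination, each flag $F$ has a basis $f_1,\dots,f_n$ in which $\langle f_i,f_j\rangle\neq0$ exactly when $j=y(i)$, for a unique $y\in I_n$. We call $y$ the \defn{type} of $F$.

For a fixed point $j$ of $y$, let $\epsilon_j(F)=\pm1$ be the quadratic character of $\langle f_j,f_j\rangle$. Any vector of $F_j\cap F_{j-1}^\perp$ outside $F_{j-1}$ gives the same value. For a clan $\gamma$, define
\[
\textstyle\chi_\gamma(F)=[F\text{ has type }\bar\gamma]\cdot\prod_j\epsilon_j(F),
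\]
where $j$ runs over the fixed points at which $\gamma$ and $\bar\gamma^\alt$ have different signs. Let $(U_if)(F)=\sum_{F'\sim_iF}f(F')$.

\begin{lemma}\label{count-lem}
On the three kinds of $i$-classes, $U_i$ acts as follows.
\begin{itemize}
\item Singleton: $U_i\chi_\tau=0$.
\item Pair: $U_i\chi_\tau=q(\chi_\tau+\chi_{\tau'})$ and $U_i\chi_{\tau'}=\chi_\tau+\chi_{\tau'}$.
\item Triple: $U_i\chi_\tau=q\chi_\tau-\chi_{\tilde\tau}+(q-1)\chi_{\tau'}$, similarly for $\tilde\tau$, and $U_i\chi_{\tau'}=\chi_\tau+\chi_{\tilde\tau}+2\chi_{\tau'}$.
\end{itemize}
\end{lemma}

\begin{proof}
The flags $F'\sim_iF$ correspond to the lines in the span of $f_i$ and $f_{i+1}$. Let $y$ be the type of $F$.

Suppose $y$ does not preserve $\{i,i+1\}$. After exchanging $f_i$ and $f_{i+1}$ if needed, we may assume $y(i)<y(i+1)$. Replace $f_i$ by $f_i+cf_{i+1}$ and correct the basis vectors by multiples of earlier ones. This gives $q$ flags with the same type and the same values $\epsilon_j$. The remaining flag comes from exchanging $f_i$ and $f_{i+1}$. The formulas for a pair follow.

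Otherwise the span is a nondegenerate plane, orthogonal to the other basis vectors, and only the data at $i$ and $i+1$ vary. A split plane has two isotropic lines, which give the arc $(i,i+1)$. It also has $\frac{q-1}2$ lines with each of the values $(\epsilon_i,\epsilon_{i+1})=\pm(1,1)$. An anisotropic plane has $\frac{q+1}2$ lines with each of the values $\pm(1,-1)$.

At these two positions, a singleton contributes the factor $\epsilon_i$ or $\epsilon_{i+1}$, while $\tau$ and $\tilde\tau$ in a triple contribute $1$ and $\epsilon_i\epsilon_{i+1}$ in some order. Summing over the lines gives the stated formulas.
\end{proof}

From now on, $U_i$ denotes the operator on the free abelian group with basis $\{\chi_\gamma\}$ given by these formulas at $q=0$. Set
\[
\textstyle\Xi_z=\sum_{y\geq z}\chi_{y^\alt},\qquad \ev(\chi_\gamma)=[\bar\gamma=1],\qquad\langle\chi_\tau,\gamma\rangle=(-1)^{\li(\bar\tau)}[\tau\leq\gamma],
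\]
and extend the last two definitions linearly.

Over $\FF_q$, the function $\Xi_z$ is the indicator of $X_z$, and $\ev$ is evaluation at $F^{\mathrm{std}}$. So Lemma~\ref{count-lem} expresses $|Z(\FF_q)|$ as a polynomial in $q$. By Proposition~\ref{DB-prop} and (F4) with $R=\ZZ[\frac12,\sqrt{-1}]$, its constant term is
\begin{equation}\label{key-eq}
(\pi_{i_1}\cdots\pi_{i_l}\mathsf{G}_z)(0)=\ev(U_{i_1}\cdots U_{i_l}\Xi_z).
\end{equation}

The operator $1-U_i$ fixes $\chi_\tau$ in a singleton. In a pair it sends $\chi_\tau\mapsto\chi_\tau$ and $\chi_{\tau'}\mapsto-\chi_\tau$. In a triple it sends $\chi_\tau$, $\chi_{\tilde\tau}$, and $-\chi_{\tau'}$ to $\chi_\tau+\chi_{\tilde\tau}+\chi_{\tau'}$. Comparison with \eqref{class-eq} gives
\begin{equation}\label{adj-eq}
\langle U_if,\gamma\rangle=\langle f,\gamma\rangle-\langle f,\gamma*s_i\rangle .
\end{equation}

\begin{proposition}\label{M-prop}
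Define $M(z,\gamma)=(-1)^{\li(z)}\langle\Xi_z,\gamma\rangle$. Then for $z\in I_n$ and $w\in S_n$ we have $\GC_z(w)=\sum_{\sigma\in\{\pm\}^n}M(z,\sigma*w)$.
\end{proposition}

\begin{proof}
Let $\mathbf{i}$ be a reduced word for $w$. By \eqref{G-eq} and induction on $l$, the functional
\begin{equation}\label{dual-eq}
f\mapsto\bigl((1-\pi_{i_1})\cdots(1-\pi_{i_l})f\bigr)(0)
\end{equation}
sends $\mathcal{G}^{(-1)}_v$ to $(-1)^{\ell(w)}[v=w]$. So it sends $\mathsf{G}_z$ to $(-1)^{\li(z)}\GC_z(w)$. Applying \eqref{key-eq} to all subwords of $\mathbf{i}$ shows that this number is $\ev((1-U_{i_1})\cdots(1-U_{i_l})\Xi_z)$. The clans without arcs are minimal, so $\ev(f)=\sum_\sigma\langle f,\sigma\rangle$. Now apply \eqref{adj-eq} repeatedly.
\end{proof}

\subsection{A divided difference recurrence}

Suppose $i$ is a valley of $z$. Among the arcs $(a,b)$ with $z(i)<a<i$ and $i+1<b<z(i+1)$, take those with no other such arc nested inside. List them as $(a_1,b_1),\dots,(a_t,b_t)$, where both sequences increase and possibly $t=0$. Put $a_0=z(i)$ and $b_{t+1}=z(i+1)$. Form $z^\circ$ from $z$ by replacing
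\[
(a_0,i),\ (a_1,b_1),\dots,(a_t,b_t),\ (i+1,b_{t+1})\quad\text{by}\quad(a_0,b_1),\ (a_1,b_2),\dots,(a_t,b_{t+1}).
\]
Then $z^\circ$ fixes $i$ and $i+1$, and $h(z^\circ)=h(z)+\e_i$.

\begin{theorem}\label{rec-thm}
Let $i$ be an ascent of $z\in I_\infty$ such that $z$ does not fix both $i$ and $i+1$. If $i$ is not a valley then $\GO_z=\bd_i\GO_{s_izs_i}$. If $i$ is a valley then
\[
\GO_z=\bd_i\GO_{s_izs_i}-(-\beta)^{\li(z^\circ)-\li(z)}\bigl(\bd_i\GO_{z^\circ s_i}-\GO_{z^\circ}\bigr).
\]
\end{theorem}

The involutions on the right are all above $z$. An element of $I_n$ with no such ascent in $[n-1]$ has the form $(1,n)(2,n-1)\cdots(p,n+1-p)$ and is covered by \eqref{dom-eq}. So the theorem computes every $\GO_z$. Its proof needs two lemmas.

\begin{lemma}\label{merge-lem}
Let $i$ be a valley of $z$. Then $z<z^\circ$. If $v\geq z$ fixes $i$ and $i+1$ and has $h_i(v)=h_i(z)+1$, then $v\geq z^\circ$.
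\end{lemma}

\begin{proof}
We have $h_{jk}(z^\circ)=h_{jk}(z)$ if $k<i$ or $j>i$. In the remaining range, replacing $j=i$ by $i-1$ or $k=i$ by $i+1$ does not change $h_{jk}$ for any of $z$, $z^\circ$, $v$. So assume $j<i<k$, and put $b_0=i+1$. Then $h_{jk}(z^\circ)-h_{jk}(z)$ is $1$ if some $r$ has $a_r\leq j$ and $b_r\leq k<b_{r+1}$, and is $0$ otherwise. This proves $z<z^\circ$.

Suppose the difference is $1$. For any involution, the number of arcs $(a,b)$ with $j<a<i$ and $i+1<b\leq k$ is
\begin{equation}\label{box-eq}
h_{jk}-h_{j,i+1}-h_{i-1,k}+h_{i-1,i+1}.
\end{equation}
This is zero for $z$, since such an arc would equal or enclose some $(a_s,b_s)$ with $r<s<r+1$. For $v$ we have
\begin{align*}
h_{j,i+1}(v)&=h_{j,i-1}(v)\geq h_{j,i-1}(z)=h_{j,i+1}(z)+1,\\
h_{i-1,k}(v)&=h_{i+1,k}(v)\geq h_{i+1,k}(z)=h_{i-1,k}(z)+1,
\end{align*}
and $h_{i-1,i+1}(v)=h_{i-1,i+1}(z)+1$. As \eqref{box-eq} is nonnegative for $v$, we get $h_{jk}(v)\geq h_{jk}(z)+1$.
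\end{proof}

\begin{lemma}\label{rec-lem}
Let $i$ be an ascent of $z$ and put $z^+=z*s_i$.
\begin{enumerate}
\item[(a)] It holds that $U_i\Xi_z=\Xi_z$.
\item[(b)] If $i$ is not a valley and $z$ does not fix both $i$ and $i+1$, then $\Xi_z=U_i\Xi_{z^+}$.
\item[(c)] If $i$ is a valley, then $\Xi_z=\Xi_{z^\circ}+U_i(\Xi_{z^+}-\Xi_{z^\circ s_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lift-eq}, the involutions above $z$ split into sets $\{y,y*s_i\}$ with $i$ an ascent of $y$, and each such $y*s_i$ is above $z^+$. The operator $U_i$ fixes $\chi_{y^\alt}+\chi_{(y*s_i)^\alt}$, which gives (a). It kills $\chi_{y^\alt}$ unless $y$ fixes $i$ and $i+1$. Hence
\begin{equation}\label{T-eq}
\textstyle U_i\Xi_{z^+}=\Xi_z-\sum_{y\in T(z)}U_i\chi_{y^\alt},
\end{equation}
where $T(z)$ consists of the $y\geq z$ that fix $i$ and $i+1$ and are not above $z^+$.

If $y\geq z$ fixes $i$ and $i+1$, then its numbers $h_{jk}$ differ from those of $y*s_i\geq z^+$ only at $j=k=i$. So $y\in T(z)$ if and only if $h_i(y)<h_i(z^+)$. On the other hand, $h_i(y)=h_{i\pm1}(y)\geq h_{i\pm1}(z)$.

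In case (b) we have $h_i(z^+)\leq\max(h_{i-1}(z),h_{i+1}(z))$, so $T(z)$ is empty. If $i$ is a valley or $z$ fixes $i$ and $i+1$, then the condition becomes $h_i(y)=h_{i-1}(z)$. In case (c), Lemma~\ref{merge-lem} therefore gives $T(z)=T(z^\circ)$, and we subtract the two instances of \eqref{T-eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec-thm}]
The functionals \eqref{dual-eq} separate polynomials as $n$ and $w$ vary. By \eqref{key-eq}, parts (b) and (c) of Lemma~\ref{rec-lem} therefore hold with $\pi_i$ and $\mathsf{G}$ in place of $U_i$ and $\Xi$. Homogeneity restores the powers of $\beta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main-thm} and \ref{pos-thm}}

The path $\eta(\gamma)$ steps up at left endpoints and at signs that lower $\delta$. It steps down at right endpoints and at signs that raise $\delta$. Its step $j$ is flat exactly when $j$ carries a sign and $\delta_{j-1}=\delta_j=0$. Inspecting steps $i$ and $i+1$ gives two observations.
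\begin{enumerate}
\item[(O1)] If these steps are (up, flat) or (flat, down), then $\gamma*s_i=\gamma$.
\item[(O2)] If they are (up, down), then either $\gamma*s_i=\gamma$, or $\gamma$ has opposite signs at $i$ and $i+1$ and $\eta(\gamma*s_i)=\eta(\gamma)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Proposition~\ref{M-prop}, it suffices to show that $M=m$. If $\eta(\gamma)=h(z)$ then $M(z,\gamma)=m(z,\gamma)$ by \eqref{alt-eq}. We prove by downward induction on $z$ that $M(z,\gamma)=0$ otherwise.

Write $\eta=\eta(\gamma)$, and suppose that $M(z,\gamma)\neq0$ and $\eta\neq h(z)$. Then $z\leq\bar\gamma$ and $h(z)\leq\eta\leq\eta(\gamma*s_i)$ for all $i$. By Lemma~\ref{rec-lem}(a) and \eqref{adj-eq},
\begin{equation}\label{vanish-eq}
M(z,\gamma*s_i)=0\quad\text{and so}\quad\gamma*s_i\neq\gamma\qquad\text{for every ascent $i$ of $z$.}
\end{equation}
We derive a contradiction in each of three cases.

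\smallskip
(a) \emph{Suppose $z$ has an ascent $i$ as in Lemma~\ref{rec-lem}(b).} By \eqref{adj-eq} and induction, $h(z^+)$ equals $\eta$ or $\eta(\gamma*s_i)$. As $h(z^+)\leq h(z)+\e_i$, this forces $\eta=h(z^+)=h(z)+\e_i$. Then (O1) applies, contradicting \eqref{vanish-eq}.

\smallskip
(b) \emph{Suppose $z$ has a valley $i$.} In the same way, Lemma~\ref{rec-lem}(c) forces $\eta=h(z)+c\,\e_i$ with $c\in\{1,2\}$.

If $c=2$ then (O2) applies. The numbers $h_{jk}$ for $j<k$ and the path $\eta$ are then the same for $\gamma$ and $\gamma*s_i$. So \eqref{alt-eq} gives $M(z,\gamma)=M(z,\gamma*s_i)=0$.

If $c=1$ then $\eta$ is flat at $i$ and $i+1$. So $\bar\gamma$ fixes these points and $h_i(\bar\gamma)=h_i(z)+1$. Let $P=\{y\geq z:y^\alt\leq\gamma\}$ and $P^\circ=\{y\in P:h(y)=\eta\}$. Every $y\in P\setminus P^\circ$ has $h(y)=h(z)$, so $y^\circ$ is defined, and it lies in $P^\circ$ by Lemma~\ref{merge-lem}. Put $y^\circ=y$ for $y\in P^\circ$.

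For $y\in P$ and $v\in P^\circ$, the same lemma shows that $y\leq v$ if and only if $y^\circ\leq v$. Let $S(v)$ be the sum of $(-1)^{\li(y)}$ over the $y\in P$ with $y^\circ=v$. Then \eqref{euler-eq} says that $\sum_{v'\in P^\circ,\,v'\leq v}S(v')=0$ for every $v\in P^\circ$. Hence all $S(v)$ vanish, and $M(z,\gamma)=0$.

\smallskip
(c) \emph{Otherwise $z=(1,n)(2,n-1)\cdots(p,n+1-p)$.} Since $z\leq\bar\gamma$, these are also arcs of $\gamma$. By \eqref{vanish-eq}, the remaining points of $\gamma$ are fixed and their signs alternate. The first sign is $+$ because $\eta\geq h(z)$. So $\gamma=z^\alt$ and $\eta=h(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos-thm}]
Suppose $\eta(\gamma)=h(z)$, so that $\delta_n(\gamma)=0$. A maximal stretch on which $\delta>0$ is entered by a down step of $\eta$, is left by an up step, and contains no flat step. It therefore produces a valley of $z$. So if $z$ has no valleys, then $\delta=0$ and $\gamma=\bar\gamma^\alt$. In this case $m(z,\gamma)=[\bar\gamma=z]$ by \eqref{euler-eq}, which proves the first claim.

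Now let $i$ be a valley. Interchanging the signs at $i$ and $i+1$ in $(z^\circ)^\alt$ gives a clan with $\eta=h(z)$. It has $m=\pm1$ by \eqref{euler-eq}, since Lemma~\ref{merge-lem} shows that $z^\circ$ is the only element of $[z,z^\circ]$ whose path is not $h(z)$.

Choose $\gamma\neq z^\alt$ with $m(z,\gamma)\neq0$ and $\li(\bar\gamma)$ minimal, and let $w=\alpha(\bar\gamma)$. Undoing the letters of a reduced word for $w$ gives some $\sigma$ with $\sigma*w=\gamma$. Conversely, suppose $\sigma*w\neq z^\alt$ and $m(z,\sigma*w)\neq0$. By minimality every letter acts nontrivially, so $\sigma*w$ has underlying involution $\bar\gamma$. A clan is determined by its involution and $\eta$, because $d_i$ is determined by $\delta_i$ and its parity. Hence $\sigma*w=\gamma$. The two sides of the identity thus differ by a positive multiple of $m(z,\gamma)$.
\end{proof}

\subsection{Shift invariance and stable limits}

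Let $1^N\times w$ be the permutation that fixes $[N]$ and sends $N+i\mapsto N+w(i)$.

\begin{theorem}\label{shift-thm}
Let $z\in I_\infty$.
\begin{enumerate}
\item[(a)] If $z$ fixes all points outside $[a,b]$ and $\GC_z(w)\neq0$, then $w$ fixes all points outside $[a-1,b+1]$.
\item[(b)] One has $\GC_{1\times z}(1\times v)=\GC_z(v)$ for all $v\in S_\infty$.
\item[(c)] The linear map $\G_v\mapsto\G_{1\times v}$ sends $\GO_z$ to $\GO_{1\times z}$ if and only if $z(1)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\gamma=\sigma*w$ have $m(z,\gamma)\neq0$. Then $\eta(\gamma)$ is flat and zero outside $[a,b]$, so $\gamma$ agrees with $z^\alt$ there. By \eqref{wyser-eq}, so does every clan below $\gamma$. This includes all clans met in applying a reduced word for $w$ to $\sigma$. The word therefore contains no $s_i$ with $i+1<a$ or $i>b$, since such a letter would create an arc.

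For (b), the clan $\sigma*(1\times v)$ begins with the sign $\sigma_1$, and contributes only if $\sigma_1=+$. Prepending $+$ to a clan gives the same values of $\delta$, shifted by one place, as negating all of its signs. Negation commutes with the action, so the two sums in Theorem~\ref{main-thm} agree.

If $z(1)=1$ then (c) follows from (a) and (b). Otherwise put $y=1\times z$, so that $\alpha(y)^{-1}$ begins with $1\,y(2)\,2$. Let $w=s_1\alpha(y)$, which moves $1$ and has length $\li(y)+1$. Each sum $m(y,\sigma*w)$ runs over a subset of an interval of length at most one, and this subset contains $y$ if it is nonempty. So each sum is nonnegative. By \eqref{move-eq}, the signing of $w^{-1}$ that begins $y(2)^+1^+2^-$ and is alternating from the fourth letter on, starting with $-$, has clan $y^\alt$. Hence $\GC_y(w)>0$.
\end{proof}

The stable limits $G_w=\lim_{N\to\infty}\G_{1^N\times w}$ exist as symmetric formal power series \cite{FK}. Applying part (c) to $1\times z$ gives the following.

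\begin{corollary}\label{stable-cor}
For every $z\in I_\infty$, the limit $GQ_z=\lim_{N\to\infty}\GO_{1^N\times z}$ exists and equals the finite sum $\sum_w\beta^{\ell(w)-\li(z)}\GC_{1\times z}(w)\,G_w$. \qed
\end{corollary}

\subsection{Examples}

\begin{example}
Let $z\in I_n$ have no valleys. By the proof of Theorem~\ref{shift-thm}(a), any $\sigma$ with $\sigma*w=z^\alt$ is determined after position $n$ and has $\lceil n/2\rceil$ plus signs in $[n]$. So $\GC_z(w)\leq\binom{n}{\lfloor n/2\rfloor}$ for all $w\in S_\infty$. Equality holds for $z=w=n\cdots21$, since then $\sigma*w$ is the dense orbit. This proves the pattern observed at the end of \cite[\S3.3]{MW}.
\end{example}

\begin{example}\label{neg-ex}
Let $z=351624=(1,3)(2,5)(4,6)$, which has a valley at $3$. Then $z^\circ=(1,5)(2,6)$ and $s_3zs_3=g:=(1,4)(2,5)(3,6)$. Formula \eqref{dom-eq} applies to $g$, $z^\circ$, and $z^\circ s_3$, so Theorem~\ref{rec-thm} gives
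\[
\GO_z=\bd_3\GO_g-\beta^2(1+\beta x_3)(1+\beta x_4)\,\GO_{z^\circ}.
\]

Take $w=\alpha(z^\circ)=245613$. By Theorem~\ref{pos-thm}, only permutations with no descent other than $3$ occur in $\GO_g$. As $ws_3=246513$ is not one of them, $\G_w$ does not occur in the first term. Since $\GC_{z^\circ}(w)=4$, we get $\GC_z(w)=-4$. The monomial of highest degree in $\GO_z$ is $-\beta^{11}x_1^5x_2^5x_3^3x_4^3$. So monomial positivity also fails, contrary to a remark in \cite[\S1.2]{MW}.

Now apply Theorem~\ref{rec-thm} to $1^N\times z$ with $i=N+3$. Let $GQ_\lambda$ be the $K$-theoretic Schur $Q$-function of \cite{IN}, whose term of lowest degree is $Q_\lambda$. By \cite[Thm.~4.11]{MP}, we have $GQ_g=GQ_{(3,2,1)}$ and $GQ_{z^\circ}=GQ_{(4,3)}$. For $N\geq1$, the expansion of $\GO_{1^N\times g}$ involves only permutations with no descent other than $i$. Hence this polynomial is $GQ_{(3,2,1)}(x_1,\dots,x_i)$.

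By the set-valued tableau formula in \cite{IN}, its coefficient of $x_i^1$ is $2GQ_{(3,2)}+2\beta GQ_{(3,2,1)}$ in the variables $x_1,\dots,x_{i-1}$. So the first term of the recurrence tends to $2GQ_{(3,2)}+\beta GQ_{(3,2,1)}$. At $\beta=0$ one has $\partial^{(0)}_i\GO_{ys_i}=2\GO_y$ when $y$ fixes $i$ and $i+1$ \cite{WY}. Therefore
\[
GQ_z=2\,GQ_{(3,2)}+\beta\,GQ_{(3,2,1)}-\beta^2Q_{(4,3)}+(\text{terms of degree at least }8),
\]
which is not a $\ZZ_{\geq0}[\beta]$-linear combination of the $GQ_\lambda$.
\end{example}

\section{Extended Hecke atoms}\label{atom-sect}

This section proves the two support conjectures in \cite{MW}.

\subsection{The conjectures}

Let $1\neq z\in I_\infty$. Let $k$ be its largest left endpoint, and let $j_0=\max(1,a-1)$ where $a$ is its smallest left endpoint. By \cite[Def.~3.17]{MW}, the set $\cB^+(z)$ of \defn{extended Hecke atoms} consists of the ends of saturated Bruhat chains $v_0<v_1<\cdots$ with $v_0\in\cB(z)$ and $v_s=v_{s-1}(a_s,b_s)$, such that:
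\begin{enumerate}
\item[(C1)] $a_s\leq k<b_s$ and $b_1\geq b_2\geq\cdots$;
\item[(C2)] $b_s>b_{s+1}$ whenever $a_r=a_s>a_{s+1}$ for some $r<s$;
\item[(C3)] $a_s\geq j_0$, and either $a_s<z(a_s)$ or $z(b_s)<b_s$.
\end{enumerate}

Call the letters in $[k]$ \defn{small} and the others \defn{large}. An involution is \defn{$k$-split} if each arc joins a small letter to a large one. A vexillary $z$ is $k$-split for its largest left endpoint $k$. The next two results therefore contain \cite[Conjs.~3.21 and 3.28]{MW}.

\begin{theorem}\label{conj-thm}
If $z$ is $k$-split, with $k$ its largest left endpoint, then $\cB(z)\subseteq\supp(\GC_z)\subseteq\cB^+(z)$.
\end{theorem}

\begin{theorem}\label{rev-thm}
Let $z$ reverse the interval $[p,q]$, where $p<q$, and fix all other points. If $p=1$ or $q-p$ is odd, then $\supp(\GC_z)=\cB^+(z)$.
\end{theorem}

We prove these after four lemmas.

\subsection{Chains and brackets}

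Let $W_k=S_k\times S_{n-k}$. Order the transpositions $(a,b)$ with $a\leq k<b$ by decreasing $b$ and then by increasing $a$. Write $v\rightsquigarrow w$ if some saturated chain from $v$ to $w$ uses only these transpositions, in increasing order. Such a chain satisfies (C1) and (C2). In the word $v^{-1}$, each step exchanges a small letter $a$ with a later large letter $b$, and no letter between them has value between $a$ and $b$.

The characterization in the proof of the next lemma is known; see \cite{LS}.

\begin{lemma}\label{chain-lem}
Suppose $v\rightsquigarrow w$ and put $t=v^{-1}$.
\begin{enumerate}
\item[(a)] If $\pi\in W_k$ then $v\circ\pi\rightsquigarrow w\circ\pi$.
\item[(b)] If $t_j$ and $t_{j+1}$ are both small or both large, then $s_j\circ v\rightsquigarrow s_j\circ w$.
\item[(c)] If $t_j$ is small and $t_{j+1}$ is large, then $v\rightsquigarrow s_j\circ w$.
\end{enumerate}
\end{lemma}

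\begin{proof}
The elements of $vW_k$ below $w$ have a greatest element \cite{Deodhar}. Placing a reflection order of $W_k$ before our order gives a reflection order of $S_n$. By \cite{Dyer}, each Bruhat interval then has a unique increasing saturated chain, and this chain is lexicographically first. Hence $v\rightsquigarrow w$ if and only if $v$ is the greatest element of $vW_k$ below $w$.

Now $[1,w\circ s_i]=[1,w]\cup[1,w]s_i$, and similarly on the left. This gives (a) and (b), where the reflection preserves the coset. In (c), every $x\in vW_k$ has $x<s_jx$, so $x\leq s_j\circ w$ implies $x\leq w$.
\end{proof}

A \defn{shuffle} is a word in which the small letters increase and the large letters increase. Every $w$ factors as $w^0\pi=w^0\circ\pi$, where $\pi\in W_k$ and the inverse of $w^0$ is a shuffle.

\begin{lemma}\label{split-lem}
If $z$ is $k$-split and $\sigma*w=z^\alt$, then $\sigma*w^0=y^\alt$ for an involution $y$ with as many arcs as $z$.
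\end{lemma}

\begin{proof}
Acting by $\pi$ preserves $h_k$ and cannot decrease the number of arcs. As $z$ has exactly $h_k(z)$ arcs, $\pi$ creates none. So it does not change the sequence of signs.
\end{proof}

Match the letters of a word as parentheses, with large letters opening and small letters closing. The matched positions of $v^{-1}$ depend only on the coset $vW_k$.

\begin{lemma}\label{bracket-lem}
Let $t=v^{-1}$ and $y=v^{-1}\circ v$.
\begin{enumerate}
\item[(a)] Sign $t$ so that matched letters have opposite signs and the unmatched letters read $+-+\cdots$. Then its clan is $y^\alt$. If $t$ is a shuffle, then the arcs of $y$ are the matched pairs.
\item[(b)] If $t_j$ and $t_{j+1}$ are both small or both large, and are not both unmatched, then $s_jv\in\cB(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a shuffle. Lemma~\ref{delete-lem} applies to the last large letter that is followed by a small one, and these two letters are matched. By induction, the clan has the matched pairs as arcs and alternating signs elsewhere. The alternating signing is one of the signings in (a), so this clan is $y^\alt$. Acting by $W_k$ gives (a) for all words.

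For (b), write $v=v^0\pi$. Positions $j$ and $j+1$ of the shuffle hold consecutive letters $c$ and $c+1$, so $s_jv^0=v^0s_c$. By (a), the involution $(v^0)^{-1}\circ v^0$ has a descent at $c$. Hence $s_j\circ v=v^0\circ s_c\circ\pi$ lies in $\cB(y)$. The hypothesis is the same for $v$ and $s_jv$, so we may assume $v<s_jv$, and (b) follows.
\end{proof}

\begin{lemma}\label{fixed-lem}
In a signed word with clan $y^\alt$, the fixed points of $y$ appear in increasing order.
\end{lemma}

\begin{proof}
We use induction along the sorting algorithm. Among the letters other than $n$, a step of the algorithm can only move a letter to the right past a larger one. So inversions persist, which handles the case when $n$ lies on an arc.

Otherwise all letters after $n$ have the same sign as $n$, and we must show that none is a fixed point. If one is, then by \eqref{move-eq} we may assume that it is the last letter. By induction it is the largest fixed point below $n$. The algorithm keeps the last letter in last place, with its sign, until it is removed. So two consecutive fixed points of $y^\alt$ have equal signs, a contradiction.
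\end{proof}

\subsection{Proofs of Theorems~\ref{conj-thm} and \ref{rev-thm}}

\begin{proof}[Proof of Theorem~\ref{conj-thm}]
A $k$-split involution has no valleys, so Theorem~\ref{pos-thm} applies. The alternating signing gives the first containment. For the second we use the following claim.

\smallskip
\emph{Claim. Suppose $u=w^{-1}$ is a shuffle and $\sigma*w=y^\alt$. Then some $v\in\cB(y)$ has $v\rightsquigarrow w$, and $t=v^{-1}$ has this property:}
\begin{enumerate}
\item[$(*)$] \emph{If $\sigma_j=\sigma_{j+1}$, then either $t_j$ is small and $t_{j+1}$ is large, or the hypothesis of Lemma~\ref{bracket-lem}(b) holds at $j$.}
\end{enumerate}

We induct on the number of inversions of $u$. If there are none, then $\sigma$ is alternating and we take $t=u$. Otherwise write $u=A\,b\,a\,C\,D$, where $b$ is the last large letter followed by a small one, $C$ consists of small letters, and $D$ consists of large letters. Let $j$ be the position of $b$.

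If $b$ and $a$ have equal signs, then exchanging them gives a shuffle with the same $\sigma$ and the same clan. Let $v'$ be the permutation found for it by induction. By $(*)$ and Lemmas~\ref{chain-lem} and \ref{bracket-lem}(b), we can take $v=v'$ or $v=s_j\circ v'$. Property $(*)$ depends only on the coset, so it persists.

If $b$ and $a$ have opposite signs, then Lemma~\ref{delete-lem} lets us apply induction to $ACD$. The resulting word has the form $A'C'D$ with $A'$ as long as $A$. Put $t=A'\,b\,a\,C'D$.

Along the chain from $A'C'D$ to $ACD$, small letters move right and large letters move left. So every small letter of $C'$ lies in $C$, and all letters of $C'$ exceed $a$. Lemma~\ref{delete-lem} then gives $v\in\cB(y)$. A step $(a',b')$ that crosses the cut between $A'$ and $C'$ has $a'$ in $C$ and $b'$ in $A$, so $a<a'<b'<b$. It therefore remains a covering relation after $b\,a$ is inserted, and $v\rightsquigarrow w$.

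The inserted letters are matched with each other and the other matches are unchanged. Hence $(*)$ holds at the new adjacent pairs as well as the old ones. This proves the claim.

\smallskip
Now let $\sigma*w=z^\alt$ and write $w=w^0\pi$. Apply the claim to $w^0$, using Lemma~\ref{split-lem}, and then act by $\pi$ using Lemma~\ref{chain-lem}(a). This gives $v\in\cB(z)$ with $v\rightsquigarrow w$.

It remains to check (C3). By Theorem~\ref{shift-thm}(a), $w$ fixes every point below $j_0$. So does the whole chain, whence $a_s\geq j_0$. After step $s$, the letter $b_s$ precedes $a_s$, and it still does in $w^{-1}$. By Lemma~\ref{fixed-lem} they are not both fixed by $z$. As $z$ is $k$-split, $a_s$ is a left endpoint or $b_s$ is a right endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rev-thm}]
By Theorem~\ref{conj-thm}, it suffices to show that each $w\in\cB^+(z)$ has a signing with clan $z^\alt$. A chain defining $w$ starts at a permutation of $[p,q]$ and involves only letters in $[p-1,q+1]$, by \cite[Prop.~3.20]{MW}. We ignore all other letters, and ignore $p-1$ if $p=1$. The \defn{core} of a word is its subword on $[p,q]$.

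Call a word on $[p,q]$ \defn{good} if its inverse is in $\cB(z)$. Good words form an upper set in Bruhat order, since $z$ is the longest permutation of $[p,q]$. By Lemmas~\ref{split-lem} and \ref{bracket-lem}(a), a good word has no unmatched letter if $q-p$ is odd, and otherwise has exactly one, which is large. By Lemma~\ref{bracket-lem}(b), permuting a block of adjacent small letters or adjacent large letters preserves goodness.

We check that throughout the chain the core is good, only small core letters follow $q+1$, and only large core letters precede $p-1$.
\begin{itemize}
\item Steps $(a,q+1)$ come first. Each replaces a factor $a\,X\,(q+1)$ by $(q+1)\,X\,a$, where the letters of $X$ are less than $a$. So $q+1$ never passes a large letter, and $a\neq p-1$. In the core, a block of small letters is permuted. Later steps take place to the left of $q+1$.
\item A step $(p-1,b)$ replaces $(p-1)\,X\,b$ by $b\,X\,(p-1)$, where the letters of $X$ exceed $b$. In the core, a block of large letters is permuted.
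\item Any other step takes place between $p-1$ and $q+1$ and raises the core in Bruhat order.
\end{itemize}

Let $\epsilon$ be the sign of $q+1$ in $z^\alt$. In $w^{-1}$, give the sign $\epsilon$ to $q+1$ and to the small core letters. Give the sign $-\epsilon$ to $p-1$ and to the large core letters. The ignored letters keep their signs from $z^\alt$.

By \eqref{move-eq} we may move $p-1$ in front of the core and $q+1$ behind it. Matched letters now have opposite signs. The unmatched letters alternate, because $q-p$ is odd or $p=1$. So the clan is $z^\alt$ by Lemma~\ref{bracket-lem}(a).
\end{proof}

\end{document}
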